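# The optimal range in Anick's theorem on Hopf algebras up to homotopy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\rho>2$ be the least prime not invertible in $R\subset\mathbb Q$. Anick proved that a free Hopf algebra up to homotopy generated in degrees $q,\dots,q\rho-1$ is isomorphic to a primitively generated chain Hopf algebra. For algebras of finite type we extend this to degree $q(\rho+1)-1$, under explicit conditions in the degrees $2m\rho$ and $2m\rho+1$. We determine exactly the degrees in which obstructions occur. For odd $q$, the optimal unconditional bound is $q\rho+\min(q,\rho)-1$. We also remove the degree bound from Scott's extension theorem, replacing it by a sharp congruence condition.

## 1. Introduction

Throughout, $R\ne\mathbb Q$ is a subring of $\mathbb Q$ containing $1/2$, $\rho$ is the least prime not invertible in $R$, and $q\ge1$.

A *free Hopf algebra up to homotopy* (free Hah) is an augmented chain algebra $A=(TV,d)$ with a strictly counital chain algebra map $\Delta:A\to A\otimes A$ that is coassociative and cocommutative up to chain algebra homotopy. We assume that $V$ is positively graded, $R$-free and of finite type.

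We say that $A$ is *of Lie type* if it is isomorphic as a Hah to a primitively generated chain Hopf algebra. Equivalently, $\Delta$ is homotopic to a diagonal for which $A$ is primitively generated.

Write $\bar A$ for the augmentation ideal, $\bar\Delta$ for the reduced diagonal and $\tau$ for the graded flip. Put $\delta=\bar\Delta\otimes1-1\otimes\bar\Delta$. A tensor fixed by $\tau$ is called *symmetric*.

### Previous results

**Anick's theorem** [An, Theorem 5.6]. *A free Hah generated in degrees $q,\dots,q\rho-1$ is of Lie type.*

Scott [Sc] approached this through *free monogenic extensions* $A\to A\amalg T(x)$ of a cocommutative chain Hopf algebra $A$. Such an extension is given by a cycle $dx\in A$ and an element $\Phi=\bar\Delta x\in\bar A\otimes\bar A$ such that $d\Phi=\bar\Delta dx$, and such that $\delta\Phi$ and $(1-\tau)\Phi$ are boundaries. It is *trivial* if $\Phi=0$. If $\Phi=\bar\Delta a+d\Psi$, the substitution $x\mapsto x+a$ is an isomorphism onto a trivial extension.

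**Scott's theorem** [Sc, Theorem 1.1]. *Let $A$ be a connected, primitively generated, $R$-free chain Hopf algebra of finite type with $A_i=0$ for $0<i<q$. Every free monogenic extension with $dx$ primitive and $|x|<q\rho$ is isomorphic to a trivial one.*

To my knowledge neither bound has been improved. Anick's range is still the one used in recent work such as [BLY]. The derived Milnor–Moore theorems of [He] concern fully coherent diagonals in rational and chromatic settings. A classical example (Example 1 below) shows that for even $q$ Anick's bound cannot be raised without a further hypothesis.

### New results

Identify $V$ with the indecomposables of $A$, and let $d_0$ be the induced differential. Call $A$ *minimal* if $d_0\equiv0\pmod\rho$. We regard a linear map $u:V_{2m}\to\mathbb F_\rho$ as a cochain on $A$. Its powers are $u^k=u^{k-1}u$, for the product dual to $\Delta$.

**Theorem A.** *Let $A=(TV,d,\Delta)$ be a free Hah generated in degrees $q,\dots,q(\rho+1)-1$. Assume that for every $m\ge1$:*

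* *(a) $V_{2m}=0$, or $V_{2m\rho}=0$, or $A$ is minimal and $u^\rho=0$ for all $u:V_{2m}\to\mathbb F_\rho$;*
* *(b) $V_{2m\rho+1}=0$, or $d_0:V_{2m+1}\to V_{2m}$ is zero.*

*Then $A$ is of Lie type. More precisely, it is isomorphic as a Hah to the enveloping algebra of a free chain Lie algebra. Conversely, if $A$ is minimal and of Lie type, then all these powers $u^\rho$ vanish.*

For example, if $d$ is decomposable, the powers $u^\rho$ are the complete obstruction throughout this range.

Call an integer $n\ge q$ *obstructed* if some free Hah generated in degrees $q,\dots,n$, with all generators of degree $<n$ primitive, is not of Lie type.

**Theorem B.** *An integer $n\geq q$ is obstructed if and only if*
$$n\ge q(\rho+1),\qquad\text{or}\qquad n\in\{2m\rho,\ 2m\rho+1\}\ \text{ with }\ 2m\ge q .$$
*Consequently, all free Hahs generated in degrees $q,\dots,M$ are of Lie type if and only if*
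$$M\le\begin{cases}q\rho-1,& q\text{ even},\\ q\rho+\min(q,\rho)-1,& q\text{ odd}.\end{cases}$$
*For every $q$ and $\rho$, Theorem A becomes false if generators of degree $q(\rho+1)$ are allowed.*

**Theorem C.** *Let $A$ be a connected, primitively generated, $R$-free chain Hopf algebra of finite type. Consider a free monogenic extension with $dx$ primitive and $|x|=n$. It is isomorphic to a trivial extension, except possibly when there are a non-invertible prime $p$ and an $m\ge1$ with*
$$n\in\{2mp,\ 2mp+1\}\qquad\text{and}\qquad H_{2m}(A;\mathbb F_p)\ne0 .$$
*For all $m$ and $p$ there are counterexamples in both exceptional degrees.*

Thus over $\mathbb Z_{(p)}$ Scott's conclusion holds in every degree $n\not\equiv0,1\pmod{2p}$.

The Adams–Hilton model of a CW complex with trivial 1-skeleton is a Hah with one generator of degree $k$ for each $(k+1)$-cell [An, §8 and Lemma 5.4]. Theorem A therefore gives the following.

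**Corollary.** *Let $X$ be a finite CW complex with trivial $q$-skeleton. Its Adams–Hilton model over $R$ is isomorphic as a Hah to an enveloping algebra in each of these cases:*

1. *$q$ is odd and $\dim X\le q\rho+\min(q,\rho)$;*
2. *$X$ has only even-dimensional cells and $\dim X\le q(\rho+1)$.*

Anick's bound for this conclusion is $\dim X\le q\rho$.

Theorem C does not imply Theorem A. In a monogenic extension the structure homotopies vanish on the subalgebra. For a general Hah this cannot always be arranged, and Example 3 exploits that fact.

**Sources of ideas.** The strategy of constructing a partial inverse to the diagonal is Anick's. The cocycle $\omega(y)$ below is Lazard's [La]. Section 5 builds on Scott's Bockstein argument and on the spectral sequence in [Sc, Lemma 2.2]. The exceptional classes in that spectral sequence are familiar from [Br2] and [CMN]. Anick does not assume finite type, and our proof of Theorem A needs it only in degrees $\ge q\rho$.

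## 2. Preliminaries

We write $\mu$ for multiplication and $\varepsilon$ for the augmentation. The iterated diagonal is $\Delta^{(k)}=(\Delta^{(k-1)}\otimes1)\Delta:A\to A^{\otimes k}$. For a prime $p$ and an even primitive element $y$, put
$$\omega(y)=\frac1p\bar\Delta(y^p)=\sum_{0<j<p}\frac1p\binom pj\,y^j\otimes y^{p-j}.$$
This tensor is symmetric and killed by $\delta$. Its coefficient of $y^{p-1}\otimes y$ is $1$.

### Homotopies

A homotopy between chain algebra maps $f,g$ is a linear map $K$ of degree one with $f-g=dK+Kd$ that is an $(f,g)$-derivation:
$$K(ab)=K(a)g(b)+(-1)^{|a|}f(a)K(b).$$
For a free source $TV$, homotopy is an equivalence relation, compatible with composition ([An, §2], [BL]). Also, $f\simeq g$ implies $f\otimes1\simeq g\otimes1$ and $1\otimes f\simeq 1\otimes g$. Hence a counital diagonal homotopic to that of a free Hah is again a Hah diagonal.

Given $f$ and arbitrary values of $K$ on $V$, there is a unique $g$ for which these values extend to a homotopy from $f$ to $g$. It is defined recursively by $g(v)=f(v)-dKv-Kdv$.

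**Lemma 1.** *If $A$ is minimal, the cochains $u^\rho$ do not change when $\Delta$ is replaced by a homotopic counital diagonal.*

*Proof.* Let $E$ be a commutative graded $\mathbb F_\rho$-algebra with zero differential. We first show that homotopic maps $f,g:A\to E$ are equal.

Let $\lambda:A\to E$ have degree one and vanish on $1$ and on decomposables. Minimality gives $\lambda d=0$. Thus $\lambda*f=\mu(\lambda\otimes f)\Delta$ is an $(f,f)$-derivation that kills boundaries. For $v\in V$, the element $(\lambda*f)(v)-\lambda(v)$ depends only on $\lambda$ in lower degrees. So every $(f,f)$-derivation has the form $\lambda*f$, and kills boundaries.

Let $K$ be a homotopy from $f$ to $g$, and suppose $f=g$ on $T(V_{<j})$. On that subalgebra $K$ agrees with an $(f,f)$-derivation of $A$. Therefore $f(v)-g(v)=Kdv=0$ for $v\in V_j$. By induction $f=g$.

Now take $E=(\mathbb F_\rho[t]/t^2)^{\otimes\rho}$ with $|t|=2m$, and $f=(\varepsilon+tu)^{\otimes\rho}\Delta^{(\rho)}$. The homotopy class of $f$ depends only on that of $\Delta$, and $u^\rho$ is the coefficient of $t^{\otimes\rho}$ in $f$. ∎

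A connected Hopf algebra of finite type over $\mathbb F_p$ is primitively generated if and only if its dual is commutative and the $p$th powers of positive-degree elements of the dual vanish [MM, Proposition 4.20]. Together with Lemma 1, this proves the converse assertion of Theorem A.

### Symmetric algebras

Let $B$ be a connected $R$-free chain Hopf algebra generated by a graded Lie subalgebra $L$ of its primitives $PB$. Let $B^{\le k}$ be the span of products of at most $k$ elements of $L$. Let $S=S(L)=\bigoplus S^k$ be the free graded commutative algebra, with $L$ primitive.

By the Milnor–Moore and Poincaré–Birkhoff–Witt theorems over $\mathbb Q$ ([MM, §5], [Q, Appendix B]), we have $L\otimes\mathbb Q=P(B\otimes\mathbb Q)$, and the surjection $S\to\operatorname{gr}B$ is a rational isomorphism. Since $S$ is $R$-free, it follows that
$$\operatorname{gr}B=S(L),\qquad \bar B/L\text{ is $R$-free},\qquad L=PB. \tag{1}$$
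In particular $L$ is a subcomplex.

Symmetrization $e:S\otimes\mathbb Q\to B\otimes\mathbb Q$ is an isomorphism of differential coalgebras and of $L$-modules, for the adjoint actions. It induces the identity on associated graded modules. Hence it restricts to an isomorphism $S^{<\rho}\to B^{\le\rho-1}$.

Let $L=M\oplus M'$ as graded modules, and let $\pi:S\to M$ be the projection. The operator $\theta=\mu(\pi\otimes1)\Delta$ multiplies a monomial by its number of factors from $M$. In particular
$$\theta a=\mu(\pi\otimes1)\bar\Delta a\qquad(a\in S^{\ge2}). \tag{2}$$
Let $\theta$ act on $S\otimes S$ as $\theta\otimes1+1\otimes\theta$, and put
$$h_\pi(a\otimes b\otimes c)=(1+\tau)(\pi(a)b\otimes c).$$

**Lemma 2.** *For symmetric $\Theta\in\bar S\otimes\bar S$ we have $\theta\Theta=h_\pi\delta\Theta+\bar\Delta\,\mu(\pi\otimes1)\Theta$.*

*Proof.* Write $\Theta=\sum\Theta'\otimes\Theta''$ and $a=\sum\pi(\Theta')\Theta''$. We have
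$$\delta\Theta=(\Delta\otimes1)\Theta-1\otimes\Theta-(1\otimes\Delta)\Theta+\Theta\otimes1 .$$
Hence
$$h_\pi\delta\Theta=(1+\tau)\Big((\theta\otimes1)\Theta-\sum(\pi\Theta'\otimes1)\Delta\Theta''+a\otimes1\Big).$$
Since $\Theta$ and $\Delta\Theta''$ are symmetric and $\pi\Theta'$ is primitive, this equals $\theta\Theta-\Delta a+a\otimes1+1\otimes a$. ∎

## 3. Proof of Theorem A

In this section $p=\rho$ and $N=q(p+1)$.

**Proposition 3.** *Let $A=TV$ be a free Hah with $V$ in degrees $\ge q$. Let $n<N$, and suppose that $V_{<n}$ is primitive. If $n=2mp$, assume (a) for this $m$. If $n=2mp+1$, assume (b) for this $m$. Then $V_{\le n}$ becomes primitive after changing $\Delta$ by a homotopy and adding decomposables to the generators of degree $n$.*

These changes preserve (a) and (b), by Lemma 1. So Theorem A follows by induction on $n$: at the end $V$ is primitive, and $A$ is the enveloping algebra of the chain Lie algebra generated by $V$.

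We now prove the proposition. We may assume $V_n\neq0$.

### 3.1. Setting

Let $B=T(V_{<n})$. By (1), $L=PB$ is the Lie subalgebra generated by $V_{<n}$. For $x\in V_n$ put $\Phi(x)=\bar\Delta x\in\bar B^{\otimes2}$. Let $S=S(L)$ and $C^k=\bar S^{\otimes k}$. The *weight* of a monomial in $C^k$ is its total number of factors from $L$.

Elements of degree $<qp$ have weight $<p$. Therefore $e$ gives identifications
$$C^2=\bar B^{\otimes2}\ \text{ in degrees }<N,\qquad C^3=\bar B^{\otimes3}\ \text{ in degrees }\le N. \tag{3}$$
In every degree, it also embeds the part of $C^2$ of weight $\le p$ in $\bar B^{\otimes 2}$.

**Lemma 4.** *Under (3), $\bar\Delta(B_j)=\bar\Delta(S_j)$ for $0<j<N$.*

*Proof.* Write $b\in B_j$ as $e(b_1+\dots+b_p)$ with $b_k\in S^k\otimes\mathbb Q$. The element $b_p$ is the class of $b$ in $\operatorname{gr}_pB=S^p$. So $b_p$ is integral, and every element of $S^p_j$ arises in this way.

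Each $\bar\Delta b_k$ is integral, being the weight $k$ component of $\bar\Delta b$. By (2) with $M=L$, the element $b_k$ is integral for $2\le k<p$. Hence $\bar\Delta b\in\bar\Delta S$. Also
$$\bar\Delta b_p=\bar\Delta\big(b-e(b_2+\dots+b_{p-1})\big)\in\bar\Delta B .$$
Since $e(S^{<p})\subset B$, the reverse inclusion follows. ∎

By Smith normal form, $L=\bigoplus M_i$ as a complex, where each $M_i$ has rank one, or has rank two and nonzero differential. Counting factors from each $M_i$ grades $S$ and $C^k$ by *multiweights* $w=(w_i)$. The maps $d,\bar\Delta,\delta,\tau$ preserve multiweight. Let $\pi_i:S\to M_i$ be the projection, which is a chain map.

Call $w$ *pure* if one $w_i$ equals $p$ and all the others vanish. Any other nonzero multiweight of total weight $\le p$ has a component $0<w_i<p$, which is a unit of $R$.

Let $w$ be pure, supported on $M=M_i$. Then
$$C^2_w=\bigoplus_{0<j<p}S^jM\otimes S^{p-j}M .$$
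If $M$ is spanned by one odd element, then $C^2_w$ and $S^pM$ vanish. Otherwise $M$ has an even basis element $y$, say of degree $2m$, and is of one of the following types, with $c\ne0$.

| Type | $M$ | Degrees of $C^2_w$ |
|---|---|---|
| I | $Ry$ | $2mp$ |
| II | $Ry\oplus Rz$, $\ dy=cz$ | $2mp-2,\ 2mp-1,\ 2mp$ |
| III | $Ry\oplus Rz$, $\ dz=cy$ | $2mp,\ 2mp+1,\ 2mp+2$ |

We need three facts about these types.

**(F1)** *In types II and III, write $d=cd'$. Then $(C^2_w,d')$ is contractible. In particular it has no nonzero cycles in its top degree.*

Indeed, $S^jM$ has basis $y^j,\ y^{j-1}z$. For $0<j<p$, the map $d'$ sends one of these to a unit multiple of the other.

**(F2)** *Type III does not occur with $n=2mp+1$.*

In that case $n<N$ gives $2m<2q$. So $L_{2m}=V_{2m}$, and decomposables of degree $2m+1$ are cycles. The relation $dz=cy$ then contradicts (b).

**(F3)** *If $n=2mp$, the coefficient of $y^{p-1}\otimes y$ in $\Phi(x)$ is divisible by $p$.*

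Here again $L_{2m}=V_{2m}$, which is nonzero, so the last alternative in (a) holds. Let $u$ be the coordinate of $y$, reduced mod $p$. Then $0=u^p(x)=(u^{p-1}\otimes u)\Phi(x)$, which is $(p-1)!$ times the coefficient in question.

By Lemma 1, (F3) remains true after each of the changes made below.

### 3.2. Making $dx$ primitive

Fix a basis element $x\in V_n$. By Lemma 4 there is $b\in S^{\ge2}$ with
$$\bar\Delta b=\bar\Delta dx=d\Phi(x).$$
Since $\bar\Delta$ is injective on $S^{\ge2}$, the element $b$ is a cycle. We show that each component $b_w$ is a boundary.

If some $w_i$ is a unit, (2) gives $w_ib_w=d\,\mu(\pi_i\otimes1)\Phi(x)_w$.

Suppose $w$ is pure and $b_w\ne0$. Then $d\Phi(x)_w\ne0$, so the type is II or III. In type III the cycles of $S^pM$ are the multiples of $y^p$. This forces $n=2mp+1$, contrary to (F2).

In type II we have $b_w=\lambda y^{p-1}z$ and $n=2mp$. Since $d\omega(y)=c\,\bar\Delta(y^{p-1}z)$, the element $c\Phi(x)_w-\lambda\omega(y)$ is a cycle. It vanishes by (F1). By (F3), $\lambda\in pcR$. Hence $b_w=d\big(\frac{\lambda}{pc}y^p\big)$.

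So $b=da'$ for some $a'\in S_n$. By Lemma 4, choose $a\in B_n$ with $\bar\Delta a=\bar\Delta a'$. Then $d(x-a)$ is primitive. Replacing each basis element $x$ by the corresponding $x-a$, we may assume
$$d(V_n)\subset L,\qquad d\Phi(x)=0\quad(x\in V_n).$$

### 3.3. A partial inverse to $\delta$

**Lemma 5.** *There is a multiweight-preserving chain map $h:C^3\to C^2$ that vanishes in weights $>p$, is $L$-linear in weights $<p$, and has the following property. For every symmetric cycle $\Theta\in C^2_n$ and every $w$, either the $w$-component of $\Theta-h\delta\Theta$ lies in $\bar\Delta S$, or $w$ is pure and that component lies in $R\,\omega(y)$.*

*Proof.* In weight $k<p$, take $h=k^{-1}h_\pi$, where $\pi:S\to L$ is the projection. This is an $L$-linear chain map. In a non-pure multiweight of total weight $p$, choose a unit $w_i$ and take $h=w_i^{-1}h_{\pi_i}$. In both cases Lemma 2 gives the required property.

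Let $w$ be pure. We first find a linear map $r:(C^3_w)_n\to(C^2_w)_n$ such that, for each symmetric cycle $\Theta$, the element $\Theta-r\delta\Theta$ is a cycle of the required form. If $C^2_w$ has no nonzero cycles of degree $n$, take $r=0$. By (F1) and (F2), two cases remain.

*Type II, with $n=2mp-\nu$ and $\nu\in\{1,2\}$.* Every monomial of this degree contains $\nu$ factors $z$. Put $r=\nu^{-1}h_\pi$, where $\pi$ is the projection onto $Rz$. By Lemma 2, $\Theta-r\delta\Theta=\bar\Delta a$ with $a\in(S^pM)_n$. This module is $Ry^{p-1}z$ or zero, so $a$ is a cycle.

*Type I or III, with $n=2mp$.* All elements of this degree are cycles. Put $\gamma_i=y^i/i!$ for $i<p$. If $\Theta=\sum_{0<i<p}\phi_i\,\gamma_i\otimes\gamma_{p-i}$, then
$$\delta\Theta=\sum_{\substack{i,j,k>0\\ i+j+k=p}}(\phi_{i+j}-\phi_i)\,\gamma_i\otimes\gamma_j\otimes\gamma_k .$$
Let $r(\gamma_1\otimes\gamma_j\otimes\gamma_k)=\gamma_{j+1}\otimes\gamma_k$, and let $r$ vanish on the other basis elements. Then
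$$\Theta-r\delta\Theta=\phi_1\sum_{0<i<p}\gamma_i\otimes\gamma_{p-i}=\frac{\phi_1}{(p-1)!}\,\omega(y).$$

Extend $r$ by zero to the other degrees. In type I put $h=r$. In types II and III, use (F1) to choose $s$ with $d's+sd'=1$ on $C^2_w$, and put
$$h=d'sr+srd'.$$
This commutes with $d'$, hence with $d$. For a symmetric cycle $\Theta$ of degree $n$, both $\delta\Theta$ and $r\delta\Theta$ are cycles. So $h\delta\Theta=r\delta\Theta$. ∎

### 3.4. Changing the diagonal

For $a\in L$ and $Y\in A^{\otimes k}$, write $a\cdot Y=[\Delta^{(k)}a,Y]$. This is the tensor product of the adjoint actions.

Call a degree one map $K:L_{<n}\oplus V_n\to\bar A^{\otimes k}$ *admissible* if $dK+Kd=0$ on $L_{<n}$ and
$$K[a,b]=(-1)^{|a|}a\cdot Kb-(-1)^{(|a|+1)|b|}\,b\cdot Ka\qquad(a,b\in L,\ |a|+|b|<n). \tag{4}$$

Suppose two chain algebra maps $A\to A^{\otimes k}$ both restrict to $\Delta^{(k)}$ on $B$. A homotopy between them satisfies (4), and $dK+Kd=0$ on $B$. The projection $A^{\otimes k}\to\bar A^{\otimes k}$ is an $L$-linear chain map. Hence the homotopy, followed by this projection, restricts to an admissible map.

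**Lemma 6.** *Let $K$ be admissible with values in $\bar A^{\otimes2}$. There is a counital $\Delta'\simeq\Delta$ that equals $\Delta$ on $B$ and satisfies $\bar\Delta'x=\Phi(x)-(dK+Kd)x$ for $x\in V_n$.*

*Proof.* Let $\tilde K$ be the homotopy starting at $\Delta$ that equals $K$ on $V_{\le n}$ and zero on $V_{>n}$. Let $\Delta'$ be its endpoint. The derivations $(\varepsilon\otimes1)\tilde K$ and $(1\otimes\varepsilon)\tilde K$ vanish on generators, so $\Delta'$ is counital.

Suppose $j\le n$ and $\Delta'=\Delta$ on $V_{<j}$. Then $\tilde K=K$ on $L_{<j}$, because both satisfy (4) there and they agree on generators. For $v\in V_j$ we have $dv\in L_{j-1}$, so $\Delta v-\Delta'v=(dK+Kd)v$. The lemma follows by induction on $j$. ∎

We can now finish the proof of Proposition 3.

A cocommutativity homotopy gives an admissible $G$ with $(dG+Gd)x=(1-\tau)\Phi(x)$ for $x\in V_n$. Apply Lemma 6 to $G/2$. Afterwards every $\Phi(x)$ is a symmetric cycle.

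A coassociativity homotopy for the new diagonal gives an admissible $F$, with values in $\bar A^{\otimes3}$, such that $(dF+Fd)x=\delta\Phi(x)$ for $x\in V_n$. The values of $F$ have degree $\le n+1\le N$. So they lie in $\bar B^{\otimes3}$, and by (3) in $C^3$.

We claim that $hF$ is admissible. Since $h$ is a chain map, only (4) needs checking. In (4), the elements $Fa$ and $Fb$ have degree at most
$$n-q<qp.$$
They therefore have weight $<p$, where $h$ is $L$-linear. This proves the claim.

Apply Lemma 6 to $hF$. The new reduced diagonal of $x$ is $\Phi(x)-h\delta\Phi(x)$. By Lemma 5, each of its components lies in $\bar\Delta S$ or has the form $\lambda\omega(y)$. In the latter case $p\mid\lambda$ by (F3), so that component also lies in $\bar\Delta S$.

By Lemma 4, $\bar\Delta x=\bar\Delta a$ for some $a\in B_n$. Then $x-a$ is primitive. Doing this for a basis of $V_n$ proves Proposition 3, and with it Theorem A. ∎

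## 4. Counterexamples and the proof of Theorem B

In Examples 1 and 2, $p$ is any non-invertible prime and $m\ge1$. Both examples are free monogenic extensions with $dx=0$. They therefore also prove the last sentence of Theorem C.

### Example 1: degree $2mp$ (classical)

Let $A=T(y,x)$ with $d=0$, with $y$ primitive of degree $2m$, and with $\bar\Delta x=\omega(y)$. If $u$ is dual to $y$, then $u^p(x)=(p-1)!\not\equiv0\pmod p$. So $A$ is not primitively generated. Since $d=0$, homotopic diagonals are equal. Hence $A$ is not of Lie type.

### Example 2: degree $2mp+1$

Let $B=T(y,z)$, with $y,z$ primitive of degrees $2m,2m+1$. Let $d=pd'$, where $d'z=y$ and $d'y=0$. Each $(\bar B^{\otimes k},d')$ is acyclic. Choose a symmetric $\Psi$ with $d'\Psi=\omega(y)$, and put
$$\Phi=\bar\Delta(zy^{p-1})-p\Psi .$$
This is a symmetric cycle. Since $d'\delta\Psi=\delta\omega(y)=0$, we have $\delta\Psi=d'f$ for some $f$. Thus $\delta\Phi=-df$. So $A=B\amalg T(x)$, with $dx=0$ and $\bar\Delta x=\Phi$, is a Hah.

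Let $u,v\in\operatorname{Hom}(A,R)$ be dual to $y,z$. They are cocycles mod $p$, and
$$(u^{p-1}v)(x)\equiv\pm(p-1)!\not\equiv0\pmod p .$$
Since $x$ is a cycle, this residue depends only on the homotopy class of $\Delta$.

For a strictly coassociative and cocommutative diagonal, the coboundary of $u^p$ is $\pm p^2u^{p-1}v$. Evaluating on the cycle $x$ would give $(u^{p-1}v)(x)=0$. Hence $A$ is not of Lie type.

### Example 3: every degree $n\ge q(\rho+1)$

Put $p=\rho$. Let $T=T(a_0,\dots,a_p)$ have primitive generators, of degrees $\ge q$ and with sum $n$. Call two distinct indices *distant* if they are not adjacent modulo $p+1$. Let $I\subset T$ be the ideal generated by the $[a_i,a_j]$ with $i,j$ distant.

Put $J=\mathrm{id}-\varepsilon$. Its convolution powers are $J^{*k}=\mu(J^{*(k-1)}\otimes J)\Delta$, with $J^{*0}=\varepsilon$.

**Lemma 7.** *There are a linear form $\operatorname{tr}:T_n\to R$ that vanishes on $I$ and on graded commutators, and a symmetric $\Phi\in(\bar T^{\otimes2})_n$, such that:*

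1. *$\delta\Phi=\sum_{j=0}^p a_j\cdot f_j+g$, where $f_j\in T^{\otimes3}$ and $g$ maps to zero in $(T/I)^{\otimes3}$;*
2. *$\operatorname{tr}\mu(J^{*(p-1)}\otimes1)\Phi=1$.*

*Proof.* We use only multilinear tensors, in which each letter $a_j$ occurs at most once, and $\operatorname{tr}$ will vanish on all other monomials.

We may assume that all letters are even. To pass to the general case, multiply each multilinear monomial by the Koszul sign of the permutation that sorts its letters. This identification respects $\Delta$, $\tau$ and $\mu$. It respects products and commutators up to a sign depending only on the two sets of letters, and such signs can be absorbed in the $f_j$.

Let $\operatorname{tr}$ be the sum of the coefficients of the $p+1$ cyclic rotations of the word $a_0a_1\cdots a_p$. It vanishes on commutators and on $I$.

*A polarized form of $\omega$.* Let $\mathcal P^k$ be the part of $\bar S(\ell_1,\dots,\ell_p)^{\otimes k}$ in which each of the even variables $\ell_i$ occurs exactly once. It has a basis indexed by the ordered partitions of $\{1,\dots,p\}$ into $k$ nonempty blocks. Define $\sigma$ by
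$$(\sigma Y)(\ell_1,\dots,\ell_p)=Y(\ell_p,\ell_1,\dots,\ell_{p-1}).$$
For $k\ge2$, the cyclic group $\langle\sigma\rangle$ of order $p$ permutes this basis freely.

Choose representatives for the cyclic orbits of nonempty subsets of size $<p/2$, with $\{p\}$ among them. Let $\mathcal U$ consist of these sets and their complements. Put
$$\Phi_0=\sum_{U\in\mathcal U}\ \prod_{i\in U}\ell_i\otimes\prod_{i\notin U}\ell_i .$$
Then $\Phi_0$ is symmetric, and $\sum_{i=0}^{p-1}\sigma^i\Phi_0=\bar\Delta(\ell_1\cdots\ell_p)$. So the norm $\sum\sigma^i$ kills $\delta\Phi_0$. Since $\mathcal P^3$ is a free module over the group ring,
$$\delta\Phi_0=(\sigma-1)Y\quad\text{for some }Y\in\mathcal P^3 .$$

Elements of $\mathcal P^2$ and $\mathcal P^3$ can be evaluated on $p$ primitives of $T$, by replacing each block with its symmetrized product. This is defined over $R$, because blocks have size $<p$. It commutes with $\delta$ and $\tau$, and $a_j$ acts on the result by bracketing with each argument in turn. Put
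$$\ell=([a_0,a_1],a_2,\dots,a_p),\qquad\Phi=\Phi_0(\ell).$$

*Proof of (1).* Define
$$Y_j=Y(a_0,\dots,a_{j-1},[a_j,a_{j+1}],a_{j+2},\dots,a_p)\quad(0\le j<p),$$
$$Y_p=Y([a_p,a_0],a_1,\dots,a_{p-1}).$$
Modulo $I$, the letter $a_j$ commutes with every other letter except its two neighbours. Hence in $(T/I)^{\otimes3}$ we have
$$a_j\cdot Y(a_0,\dots,\widehat{a_j},\dots,a_p)=Y_j-Y_{j-1}\quad(1\le j\le p),$$
$$a_0\cdot Y(a_p,a_1,\dots,a_{p-1})=(\sigma Y)(\ell)-Y_p .$$
Since $Y_0=Y(\ell)$, the right sides add up to $((\sigma-1)Y)(\ell)=\delta\Phi$.

*Proof of (2).* The map $J^{*(p-1)}$ kills products of fewer than $p-1$ primitives. So only $U=\{1,\dots,p-1\}$ contributes, and
$$\mu(J^{*(p-1)}\otimes1)\Phi=\sum_{\alpha\in\Sigma_{p-1}}\ell_{\alpha(1)}\cdots\ell_{\alpha(p-1)}\,a_p .$$
The only cyclic rotation ending in $a_p$ is $a_0a_1\cdots a_p$, and its coefficient is $1$. ∎

**The algebra.** Adjoin to $T$ generators $t_{ij}$ for distant $i<j$, generators $c_j$ of degree $n-1-|a_j|$, and a generator $x$ of degree $n$. Define $A$ by
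$$da_j=dc_j=0,\qquad dt_{ij}=[a_i,a_j],\qquad dx=\sum_j[a_j,c_j],\qquad\bar\Delta x=\Phi,$$
with all generators other than $x$ primitive. Those generators have degrees between $q$ and $n-1$. The diagonal is a cocommutative chain algebra map.

Elements of $I$ are boundaries in $A$, so $g=dg'$ for some $g'\in A^{\otimes3}$. By Lemma 7(1), the values
$$F(a_j)=F(t_{ij})=0,\qquad F(c_j)=(-1)^{|a_j|}f_j,\qquad F(x)=g'$$
define a homotopy from $(\Delta\otimes1)\Delta$ to $(1\otimes\Delta)\Delta$. So $A$ is a Hah.

**The obstruction.** Give $T/I$ the zero differential. Let $\phi:A\to T/I$ be the chain algebra map that extends the projection of $T$ and kills $t_{ij}$, $c_j$ and $x$. For a counital diagonal $\Delta'$ on $A$, put
$$\psi_{\Delta'}=\mu\,\Delta'^{(p)},\qquad \chi(\Delta')=\operatorname{tr}\phi(\psi_{\Delta'}(x))\in R,$$
where $\mu$ now denotes the $p$-fold product. The next three statements show that $A$ is not of Lie type.

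*(i) $\chi(\Delta)\equiv1\pmod p$.* The counit property gives $\psi_\Delta=\sum_k\binom pkJ^{*k}$ by induction, without using coassociativity. Hence, modulo $p$,
$$\psi_\Delta(x)\equiv J^{*p}(x)=\mu(J^{*(p-1)}\otimes1)\Phi .$$
Now apply Lemma 7(2).

*(ii) If $\Delta'\simeq\Delta$, then $\chi(\Delta')=\chi(\Delta)$.* The maps $f=\phi^{\otimes p}\Delta^{(p)}$ and $f'=\phi^{\otimes p}\Delta'^{(p)}$ are homotopic, say $f-f'=Kd$. They agree on the cycles $a_j$ and $c_j$, and they kill $c_j$. Therefore
$$f(x)-f'(x)=\sum_j\pm[f(a_j),Kc_j].$$
Applying $\mu$ gives $\sum_j\pm[a_j,\mu Kc_j]$, which $\operatorname{tr}$ kills.

*(iii) If $(A,\Delta')$ is primitively generated, then $\chi(\Delta')\in pR$.* The ideal $\bar A$ is spanned by products $vb$ with $v$ primitive. In Sweedler notation,
$$\psi_{\Delta'}(vb)=\sum_{i=1}^p\ \sum\pm\, b_{(1)}\cdots b_{(i-1)}\,v\,b_{(i)}\cdots b_{(p)} .$$
Modulo graded commutators, rotate each term so that it begins with $v$. The tensor $\Delta'^{(p)}b$ is invariant under permutations, so each of the $p$ inner sums becomes $v\,\psi_{\Delta'}(b)$. Thus $\psi_{\Delta'}(\bar A)\subset pA+[A,A]$, and $\chi(\Delta')\in pR$.

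### Proof of Theorem B

Examples 1–3 show that all the listed degrees are obstructed. Proposition 3 shows that no other degree is.

The least obstructed degree is $q\rho$ for even $q$, and $\min\{q(\rho+1),(q+1)\rho\}$ for odd $q$. Below this degree the hypotheses of Theorem A hold automatically. This gives the stated bound on $M$.

Finally, take all $|a_j|=q$ in Example 3. The differential is decomposable, so (b) holds. The generators have degrees $q$, $2q+1$, $q\rho-1$ and $q(\rho+1)$. None of these is $\rho$ times an even member of the list, so (a) holds. Hence the range in Theorem A cannot be enlarged. ∎

## 5. Proof of Theorem C

### 5.1. Hopf algebras over $\mathbb F_p$

**Lemma 8.** *Let $B$ be a connected, primitively generated chain Hopf algebra of finite type over $\mathbb F_p$, with $p$ odd. Put $D(B)=\{2mp: m\ge1,\ B_{2m}\ne0\}$.*

1. *$H(B)$ is primitively generated.*
2. *If $n\notin D(B)$, every symmetric $\Theta\in(\bar B^{\otimes2})_n$ with $\delta\Theta=0$ lies in $\bar\Delta B$.*
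3. *If $k-1,k+1\notin D(B)$, then $j:H(PB)\to PH(B)$ is surjective in degree $k$ and injective in degree $k-1$.*

*Proof.* Part (1) follows from [MM, Proposition 4.20], quoted after Lemma 1, because commutativity and the vanishing of $p$th powers pass from $B^*$ to $H(B^*)$.

For a graded vector space $P$, let $W(P)$ be $S(P)$ modulo the $p$th powers of the even elements of $P$. It is a Hopf algebra whose space of primitives is $P$.

(2) By Borel's structure theorem [MM, §7] and the vanishing of $p$th powers, $B^*\cong W(Q)$ as an algebra for some $Q$. As a graded commutative algebra, it therefore has defining relations only in degrees belonging to $D(B)$.

Form the cocommutative coalgebra $B\oplus\mathbb F_px$ with $\bar\Delta x=\Theta$. Its dual algebra surjects onto $B^*$ with kernel in degree $n$. Lifts of the generators of $B^*$ satisfy the defining relations, since $n\notin D(B)$. So the surjection has a multiplicative section. Dually there is a coalgebra retraction onto $B$. The image $a$ of $x$ satisfies $\bar\Delta a=\Theta$.

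(3) Filter $B$ by the spans of products of at most $s$ primitives. This gives a spectral sequence of Hopf algebras $(G^r,d^r)$ converging to $H(B)$, in which $d^r$ lowers filtration by $r$. By the restricted Poincaré–Birkhoff–Witt theorem [MM, §6], $G^0=W(PB)$, with $PB$ in filtration one.

We claim that $G^r=W(P^r)$, where the part of $P^r$ in filtration $\ge2$ lies in total degrees $D(B)\pm1$. Assume this for $r$. The differential preserves the primitives $P^r$. Decompose $P^r$ into one-dimensional complexes and two-dimensional acyclic complexes. For even $y$, direct calculation gives
$$H\,W(y,d^ry)=\Lambda(y^{p-1}d^ry),\qquad H\,W(z,\,y=d^rz)=\Lambda(zy^{p-1}).$$
The new exterior generators have degrees $p|y|\mp1$, and $p|y|\in D(B)$. The Künneth theorem proves the claim for $r+1$.

The leading term of a nonzero primitive class in $H_k(B)$ is primitive in $G^\infty$. Since $k\notin D(B)\pm1$, it has filtration one. So the class comes from $H_k(PB)$.

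If $j$ were not injective in degree $k-1$, some $d^r$ with $r\ge1$ would hit a nonzero element of filtration one and degree $k-1$. This element lies in $P^r$, which is a direct summand of the complex $W(P^r)$. So it would be hit by an element of $P^r$ of degree $k$ and filtration $r+1\ge2$. There is no such element. ∎

### 5.2. Reduction to a statement about Bockstein spectral sequences

Let $L=PA$ and $X=\bar A/L$. By (1), $X$ is $R$-free. Let $Y\subset\bar A^{\otimes2}$ be the direct summand of symmetric tensors.

Since $dx$ is primitive, $\Phi$ is a cycle. It is homologous to $\frac12(1+\tau)\Phi\in Y$. So it suffices to prove that
$$H_n(X)\xrightarrow{\ \bar\Delta\ }H_n(Y)\xrightarrow{\ \delta\ }H_n(\bar A^{\otimes3}) \tag{5}$$
is exact. Exactness can be checked after localization. We may therefore take $R=\mathbb Z_{(p)}$, and the hypothesis becomes
$$n,\ n-1\notin D:=D(H(A;\mathbb F_p)).$$

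For an $R$-free complex $Z$ of finite type, let $(E^rZ,\beta^r)$ be its Bockstein spectral sequence [Br1], starting with $E^0Z=Z/p$. We use the following standard properties, which follow by decomposing $Z$ into complexes of rank one and two.

* $E^r$ commutes with tensor products, and in each degree $\beta^r=0$ for large $r$.
* For $r\ge1$, the natural map $H_k(Z/p^r)\to E^r_kZ$ is onto.
* For $r\ge1$, the rule $p^{r-1}[z]\mapsto[z]$ naturally identifies $p^{r-1}H_kZ/p^rH_kZ$ with the permanent cycles in $E^r_kZ$.

By Lemma 8(1), each $E^rA$ is a primitively generated chain Hopf algebra. We have $D(E^rA)\subset D$ for $r\ge1$. Moreover $E^rY$ is the symmetric part of $(E^r\bar A)^{\otimes2}$.

**Claim.** *For $r\ge1$, every permanent cycle $\varphi\in E^r_nY$ with $\delta\varphi=0$ is the image of a permanent cycle in $E^r_nX$.*

The claim implies that (5) is exact. Indeed, suppose $\alpha\in p^{r-1}H_nY$ and $\delta\alpha=0$. By the claim, we can subtract an element of $\bar\Delta H_nX$ from $\alpha$ to obtain an element of $p^rH_nY$, which is still killed by $\delta$. So any element of $\ker\delta$ is infinitely $p$-divisible in the finitely generated module $H_nY/\bar\Delta H_nX$. It is therefore zero there.

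### 5.3. Proof of the claim

By Lemma 8(2), $\varphi=\bar\Delta a$ for some $a\in E^r_nA$.

**Case 1: $n+1\notin D$.** For every $s\ge1$, Lemma 8(3) shows that $H(PE^sA)\to PE^{s+1}A$ is onto in degree $n$ and injective in degree $n-1$.

Suppose $a$ survives to a class $a_s\in E^sA$, where $s\geq r$. Since $\varphi$ is a permanent cycle, $\beta^sa_s$ is primitive. By injectivity, $\beta^sa_s=\beta^sz_s$ for some primitive $z_s$. By repeated use of surjectivity, $z_s$ is the class of a primitive $z\in E^r_nA$ that survives to $E^s$.

Then $a-z$ survives to $E^{s+1}$, and $\bar\Delta(a-z)=\varphi$. After finitely many such corrections, $a$ is a permanent cycle. Its image in $E^r_nX$ proves the claim.

**Case 2: $n+1\in D$.** Put $k=n-1$, so that $k\equiv-2\pmod{2p}$. We show that
$$E^s_kX\to E^s_kY\quad\text{is injective for all }s\ge1. \tag{6}$$
This suffices. The image of $a$ in $E^r_nX$ maps to the permanent cycle $\varphi$, so by (6) all its successive Bocksteins vanish.

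*Step 1. If $i\not\equiv0,\pm1\pmod{2p}$, then for all $s\ge0$ the map $E^sL\to PE^sA$ is onto in degree $i$ and injective in degree $i-1$.*

For $s=0$ this follows from (1). The map $L/p\to A/p$ is injective. In degrees not divisible by $2p$, the primitives of $\operatorname{gr}(A/p)=S(L/p)$ all lie in $L/p$, so the same is true in $A/p$.

If a chain map is onto in degree $i$ and injective in degree $i-1$, then so is the induced map on homology. Composing with the map $j$ of Lemma 8(3) gives the inductive step.

*Step 2. The map $E^s_k\bar A\to E^s_kX$ is onto.*

Since $2p\ge6$, Step 1 applies to $i=k$ and $i=k-1$. So in degrees $k-1$ and $k-2$, the map $H(L)\to H(\bar A)$ is injective on every quotient $p^{t-1}H/p^tH$. In these degrees it is therefore injective, and injective modulo $p^s$.

By the universal coefficient sequence, $H_{k-1}(L/p^s)\to H_{k-1}(\bar A/p^s)$ is injective. The long exact sequence then shows that $H_k(\bar A/p^s)\to H_k(X/p^s)$ is onto. Step 2 follows.

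*Step 3.* By Step 2, an element in the kernel of (6) lifts to $E^s_k\bar A$, and the lift is primitive. By Step 1 the lift comes from $E^s_kL$, so it maps to zero in $E^s_kX$.

This proves (6), the claim, and Theorem C. ∎
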